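\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcounter{thmc}
\newcounter{propc}
\newtheorem{thm}[thmc]{Theorem}
\newtheorem{lem}[propc]{Lemma}
\newtheorem{prop}[propc]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\isat}{sat^\ast}

\begin{document}

\title{The Saturation Number of Chains in the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of subsets of $[n]$ is $\PP_{k+1}$-saturated if it has no chain of $k+1$ sets, but acquires one when any further set is added. For large $n$, the least size $\sat(n,\PP_{k+1})$ of such a family is exponential in $k$, and the base of the exponential is unknown. It is at least $\sqrt2$. Morrison, Noel and Scott showed that it is smaller than $2$, and Martin and Veldt lowered the upper bound to $1.948$. Both upper bounds come from taking products of one small example.

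We prove that the base is smaller than $1.67$. More precisely, $\sat(n,\PP_{k+1})\le 2^{0.739k+o(k)}$ for all $n\ge k^2$, which removes nearly half of the gap between the known exponents. The proof reduces saturation to an approximate condition on a nested sequence of up-sets, and then builds such a sequence from the prefixes of random words.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\B_n$ be the Boolean lattice $(2^{[n]},\subseteq)$. A family $\F\subseteq 2^{[n]}$ \emph{contains} a poset $\PP$ if there is an order-preserving injection from $\PP$ into $\F$. It is \emph{$\PP$-saturated} if it does not contain $\PP$ while every strictly larger family in $\B_n$ does. The study of the largest such families began with Sperner \cite{Sperner}. The size of the smallest one is the \emph{saturation number} $\sat(n,\PP)$. It was introduced by Gerbner et al.\ \cite{GKLPPP}, by analogy with the graph parameter of Erd\H{o}s, Hajnal and Moon \cite{EHM}.

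Ferrara et al.\ \cite{FKKMRSS} defined the corresponding number $\isat(n,\PP)$ for induced copies of $\PP$, and asked for which posets each of the two numbers is unbounded in $n$. Keszegh et al.\ \cite{KLMPP} showed that $\sat(n,\PP)$ is never unbounded: it is at most $2^{|\PP|-2}$. For non-induced saturation, what remains to be understood is therefore the dependence on $\PP$.

\subsection{Saturation for Chains}
The basic case is the chain $\PP_{k+1}$ with $k+1$ elements. Every copy of a chain is induced, so $\sat(n,\PP_{k+1})=\isat(n,\PP_{k+1})$. The $\PP_{k+1}$-saturated families are also called saturated $k$-Sperner systems. The first bounds were the following.

\begin{thm}[Gerbner et al.\ \cite{GKLPPP}]
If $n$ is large in terms of $k$, then
\[
2^{k/2-1}\le \sat(n,\PP_{k+1})\le 2^{k-1}.
\]
\end{thm}

Gerbner et al.\ conjectured that the upper bound is exact. Morrison, Noel and Scott \cite{MNS} disproved this. They found a $\PP_7$-saturated family with $30$ sets and showed how to multiply examples, which gives an upper bound of about $2^{0.977k}$. Applying the same product to a $\PP_8$-saturated family with $56$ sets gives the best upper bound that we know of.

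\begin{thm}[Martin, Veldt \cite{MV}]
If $k$ is large and $n$ is large in terms of $k$, then
\[
\Omega\big(\sqrt k\,2^{k/2}\big)\le \sat(n,\PP_{k+1})\le 2^{0.9615k}.
\]
\end{thm}

It is also shown in \cite{MNS} that $2^{k/2+o(k)}$ sets suffice if the family is allowed to contain long chains, and we only ask that each added set create a new one. That construction is probabilistic. The obstacle to using randomness for saturation is that the length of the longest chain has to be controlled exactly. We get around this obstacle by showing that approximate control is enough.

\subsection{Ladders}
Let $X$ be a finite set. A family $\U\subseteq 2^X$ is an \emph{up-set} if $A\in\U$ and $A\subseteq A'\subseteq X$ imply $A'\in\U$. The \emph{extreme sets} of $\U$ are its minimal members together with its maximal non-members, that is, the maximal sets in $2^X\setminus\U$.

\begin{definition}[Ladder]\label{def:ladder}
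Let $k\ge1$ and $w\ge0$ be integers and let $|X|\ge k$. A \emph{$(k,w)$-ladder} on $X$ is a sequence of up-sets
\[
2^X=\U_0\supseteq\U_1\supseteq\dots\supseteq\U_k=\emptyset
\]
such that, for every $t$,
\begin{enumerate}[\upshape(L1)]
\item each minimal member $A$ of $\U_t$ satisfies $t-w\le|A|\le t$, and
\item each maximal non-member $B$ of $\U_t$ satisfies $k-t-w\le|X\setminus B|\le k-t$.
\end{enumerate}
The \emph{size} of the ladder is the sum over $t$ of the number of extreme sets of $\U_t$.
\end{definition}

Consecutive up-sets in a ladder are allowed to be equal, and the extreme sets need only have roughly the right cardinalities.

\subsection{Summary of Results}
Our main result is the following.

\begin{thm}\label{thm:main}
If $k$ is sufficiently large and $n\ge k^2$, then
\[
\sat(n,\PP_{k+1})=\isat(n,\PP_{k+1})\le 2^{\,0.739k+O(k^{0.95}\log k)}.
\]
In particular, $\sat(n,\PP_{k+1})<1.67^k$ for all large $k$ and all $n\ge k^2$.
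\end{thm}

We do not improve the lower bound, and so we do not determine the exponent. Theorem~\ref{thm:main} narrows its possible range from $[0.5,0.9615]$ to $[0.5,0.739]$.

The proof has two independent parts. The first turns any ladder into a saturated family, at a cost that is subexponential in $k$ when $w\log|X|=o(k)$.

\begin{thm}\label{thm:reduction}
If there is a $(k,w)$-ladder of size $M$ on $X$, then for every $n>|X|$,
\[
\sat(n,\PP_{k+2})\le 2M(|X|+1)^w.
\]
\end{thm}

The second part supplies a small ladder.

\begin{thm}\label{thm:ladder}
For every sufficiently large $k$ there is a $(k,w)$-ladder with $w=O(k^{0.95})$, on a set of fewer than $k^2$ points, of size at most
\[
2^{\,0.739k+O(k^{0.9}\log k)}.
\]
\end{thm}

Theorem~\ref{thm:main} follows by applying Theorems~\ref{thm:reduction} and~\ref{thm:ladder} with $k-1$ in place of $k$, and noting that $2^{0.739}<1.67$. We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:reduction} and Theorem~\ref{thm:ladder} in Section~\ref{sec:upper}. Throughout, $\log$ is the logarithm to base $2$, and
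\[
H(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)
\]
is the binary entropy function.

\section{Saturated Families From Ladders}\label{sec:reduction}

We start with an exact criterion. It restates, in the language of up-sets, the construction of Morrison, Noel and Scott \cite{MNS} from layered saturated antichains. We include the short proof.

\begin{prop}\label{prop:exact}
Let $X$ be a proper subset of $[n]$, let $Y=[n]\setminus X$, and let $2^X=\V_0\supseteq\V_1\supseteq\dots\supseteq\V_k=\emptyset$ be up-sets. Suppose that, for $0\le t<k$,
\begin{enumerate}[\upshape(i)]
\item no member of $\V_{t+1}$ is a minimal member of $\V_t$, and
\item no non-member of $\V_t$ is a maximal non-member of $\V_{t+1}$.
\end{enumerate}
Let $\F$ consist of all sets $A$ that are a minimal member of some $\V_t$, and all sets $B\cup Y$ such that $B$ is a maximal non-member of some $\V_t$. Then $\F$ is $\PP_{k+2}$-saturated in $\B_n$.
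\end{prop}

\begin{proof}
For $S\subseteq X$, let $\ell(S)$ be the largest $t$ with $S\in\V_t$. The function $\ell$ is monotone and takes values in $\{0,\dots,k-1\}$. If $A$ is a minimal member of some $\V_t$, then $\ell(S)<\ell(A)$ for all $S\subsetneq A$. If $B$ is a maximal non-member of some $\V_t$, then $\ell(S)>\ell(B)$ for all $S$ with $B\subsetneq S\subseteq X$.

Since $Y\neq\emptyset$, a chain in $\F$ has the form
\[
A_1\subsetneq\dots\subsetneq A_i\subsetneq B_1\cup Y\subsetneq\dots\subsetneq B_j\cup Y,
\]
where $i$ or $j$ may be zero. The function $\ell$ increases strictly along the $A$'s and along the $B$'s, so $i\le k$ and $j\le k$. If both $i$ and $j$ are positive, then $A_i\subseteq B_1$, and so
\[
i-1\le\ell(A_i)\le\ell(B_1)\le k-j.
\]
In every case $i+j\le k+1$. Thus $\F$ does not contain $\PP_{k+2}$.

Now let $T\subseteq[n]$ with $T\notin\F$, and put $t=\ell(T\cap X)$. Choose a minimal member $A_t$ of $\V_t$ inside $T\cap X$. By repeated use of (i), there are sets $A_0\subsetneq\dots\subsetneq A_t$ with $A_i$ a minimal member of $\V_i$. Similarly, choose a maximal non-member $B_{t+1}$ of $\V_{t+1}$ that contains $T\cap X$. By (ii), there are sets $B_{t+1}\subsetneq\dots\subsetneq B_k$ with $B_j$ a maximal non-member of $\V_j$. Then
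\[
A_0\subsetneq\dots\subsetneq A_t\subsetneq T\subsetneq B_{t+1}\cup Y\subsetneq\dots\subsetneq B_k\cup Y,
\]
where the two inclusions involving $T$ are strict because $T\notin\F$. This is a chain of $k+2$ sets in $\F\cup\{T\}$.
\end{proof}

A ladder need not satisfy (i) or (ii). We repair it by removing from $\U_t$ its members that are too small, and adding the non-members that are too large. This creates new extreme sets, but all of them lie close to old ones.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume that $X\subsetneq[n]$. For $0\le t\le k$, define
\begin{equation}\label{eq:V}
\V_t=\{S\in\U_t:|S|\ge t\}\ \cup\ \{S\subseteq X:|X\setminus S|<k-t\}.
\end{equation}
These are up-sets, and $2^X=\V_0\supseteq\dots\supseteq\V_k=\emptyset$. Since $|X|\ge k$, no set satisfies both $|S|<t$ and $|X\setminus S|<k-t$. It follows that
\begin{equation}\label{eq:Vc}
2^X\setminus\V_t=\{S\notin\U_t:|X\setminus S|\ge k-t\}\ \cup\ \{S\subseteq X:|S|<t\}.
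\end{equation}
Comparing \eqref{eq:V} with \eqref{eq:Vc} shows that the construction is symmetric under the operation that complements all sets, exchanges members with non-members, and replaces $t$ by $k-t$. The same operation exchanges (L1) with (L2), and (i) with (ii). It therefore suffices to verify (i) and to count minimal members.

We use the following consequence of (L1).
\begin{itemize}
\item[$(*)$] If $S\in\U_t$ and $|S|\ge t$, then $S$ contains a member of $\V_t$ of size exactly $t$.
\end{itemize}
Indeed, $S$ contains a minimal member $A$ of $\U_t$. We have $|A|\le t$, and any $t$-element set between $A$ and $S$ lies in $\V_t$.

To verify (i), let $S\in\V_{t+1}$. If $S\in\U_{t+1}$ and $|S|\ge t+1$, then $S\in\U_t$, and $(*)$ gives a proper subset of $S$ in $\V_t$. Otherwise $|X\setminus S|<k-t-1$. Then $S$ is non-empty, and deleting any one of its elements leaves a member of $\V_t$. In both cases $S$ is not minimal in $\V_t$.

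Next let $S$ be a minimal member of $\V_t$. By \eqref{eq:Vc} we have $|S|\ge t$. If $S\in\U_t$, then $|S|=t$ by $(*)$. By (L1), $S$ is then obtained from a minimal member of $\U_t$ by adding at most $w$ elements. If $S\notin\U_t$, then $|X\setminus S|<k-t$. By (L2), $S$ is then obtained from a maximal non-member of $\U_t$ by deleting fewer than $w$ elements. In both cases $S$ differs from an extreme set of $\U_t$ in at most $w$ elements.

At most $(|X|+1)^w$ sets differ from a given set in at most $w$ elements. So the up-sets $\V_t$ have at most $M(|X|+1)^w$ minimal members in total and, by symmetry, at most that many maximal non-members. Proposition~\ref{prop:exact} completes the proof.
\end{proof}

\section{Upper Bound on the Saturation Number}\label{sec:upper}

In this section we prove Theorem~\ref{thm:ladder}. Fix
\[
\beta=0.739,
\]
and note that $2^{-\beta}<0.6$ and $\beta\ln2>1/2$.

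We first describe the idea informally. In a large block of points, about $\rho^{-s}$ random $s$-element sets are enough to ensure that every subset of density slightly above $\rho$ contains one of them. This is the principle behind the non-2-colorable hypergraphs of Erd\H{o}s \cite{Erdos}. The up-set that they generate has few minimal members: specifying one costs $\log(1/\rho)$ bits per element. Its maximal non-members have no useful structure, but they all have density close to $\rho$. Specifying one therefore costs at most about $H(\rho)/(1-\rho)$ bits per missing element.

Minimal members are much smaller than the block, so we combine many blocks to bring both kinds of extreme sets to the required cardinalities. Finally, we use prefixes of a single list of random words for all values of $t$. This makes the up-sets nested, and lets $\rho$ increase with $t$.

\subsection{Two Inequalities}
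The first inequality balances the two costs, and is the source of the constant $\beta$.

\begin{lem}\label{lem:cost}
If $0<\rho<1$, then
\[
\frac{1}{\log(1/\rho)}+\frac{1-\rho}{H(\rho)}>1.354>\frac1\beta.
\]
\end{lem}

\begin{proof}
Put $\mu=\rho/(1-\rho)$ and $a=\log3$. Gibbs' inequality gives $H(\rho)\le\rho\log3+(1-\rho)\log(3/2)$, so the second summand is at least $1/(a\mu+a-1)$. The first summand equals
\[
\lambda(\mu)=\frac1{\log(1+1/\mu)}=(\ln2)\int_0^1\mu^z(1+\mu)^{1-z}\,dz.
\]
For each $z$, the integrand is an increasing concave function of $\mu$. Hence so is $\lambda$, and we set $\lambda(0)=0$. If $\mu\ge2$, then $\lambda(\mu)\ge1/(a-1)>1.7$ and we are done.

On an interval where $\lambda(\mu)\ge\alpha\mu+\gamma$ with $\alpha>0$, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\lambda(\mu)+\frac1{a\mu+a-1}\ \ge\ \gamma-\frac{\alpha(a-1)}{a}+2\sqrt{\frac\alpha a}.
\end{equation}
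The values of $\lambda$ at $0,\frac13,\frac12,1,2$ are $0,\frac12,\frac1a,1,\frac1{a-1}$. By concavity, $\lambda$ lies above the four chords joining consecutive points, and these give the following bounds.
\[
\begin{array}{c|c|c|c}
\text{interval}&\alpha&\gamma&\text{right side of \eqref{eq:amgm}}\\ \hline
{[0,1/3]}&3/2&0&>1.392\\
{[1/3,1/2]}&6/a-3&3/2-2/a&>1.356\\
{[1/2,1]}&2-2/a&2/a-1&>1.354\\
{[1,2]}&1/(a-1)-1&2-1/(a-1)&>1.366
\end{array}
\]
Since $1/\beta<1.3532$, the lemma follows.
\end{proof}

The second inequality will ensure that the number of blocks in use does not increase with $t$.

\begin{lem}\label{lem:monotone}
The function $y(\tau)=\dfrac{1-\tau}{1-2^{-\beta/\tau}}$ is decreasing on $(0,1)$.
\end{lem}

\begin{proof}
Put $u=(\beta\ln2)/\tau$. Then
\[
\frac{y'(\tau)}{y(\tau)}=-\frac1{1-\tau}+\frac{u}{\tau(e^u-1)},
\]
so we must show that $(1-\tau)/\tau<(e^u-1)/u$. Since $\beta\ln2>1/2$, the left side is less than $2u-1$. By the power series of $e^u$,
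\[
120\left(\frac{e^u-1}{u}-2u+1\right)\ge p(u):=240-180u+20u^2+5u^3+u^4.
\]
We have $p(2)=16$ and $p'(2)=-8$, and $p''(u)\ge40$ for $u\ge0$. Hence $p(u)\ge16-8(u-2)+20(u-2)^2>0$ for all $u\ge 0$.
\end{proof}

\subsection{Random Words}
From now on $k$ is sufficiently large. Set
\begin{gather*}
K=\lceil\sqrt k\,\rceil,\qquad m=\lceil k^{0.9}\rceil,\qquad \delta=k^{-0.1},\\
v=k^{0.95},\qquad w=\lceil2v\rceil,\qquad N=\lceil2^{\beta k/K}\rceil.
\end{gather*}
For each integer $t$ with $w\le t\le k-w$, let
\[
s_t=\lfloor t/K\rfloor\qquad\text{and}\qquad\rho_t=2^{-\beta k/t}.
\]
Then $k^{0.45}\le s_t\le\sqrt k$ and $\rho_t<0.6$. Since $\rho_t^{\,t/K}=2^{-\beta k/K}$, we also have
\begin{equation}\label{eq:N}
N\rho_t^{\,s_t}\ge1\qquad\text{and}\qquad N\rho_t^{\,s_t+1}\le2.
\end{equation}

A \emph{word} is a sequence of $\lfloor k/K\rfloor$ distinct elements of $[m]$. Its \emph{$s$-prefix} is the set of its first $s$ entries. Given a list of $N$ words, let $\W_t$ be the up-set of all $S\subseteq[m]$ that contain the $s_t$-prefix of some word in the list. Since $s_t$ is non-decreasing, we have $\W_t\supseteq\W_{t+1}$.

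\begin{lem}\label{lem:words}
There is a list of $N$ words such that, for every $t$ with $w\le t\le k-w$, each maximal non-member $S$ of $\W_t$ satisfies
\[
(\rho_t-\delta)m\le|S|\le(\rho_t+\delta)m.
\]
\end{lem}

\begin{proof}
Choose the $N$ words independently and uniformly at random. Fix $t$, and write $s=s_t$ and $\rho=\rho_t$. Note that $\delta s\ge k^{0.35}$ and $s/m\le\delta/2$. Fix a set $S\subseteq[m]$ whose size is outside the stated range. We show that $S$ is a maximal non-member of $\W_t$ with probability at most $4^{-m}$.

Suppose first that $|S|>(\rho+\delta)m$. The $s$-prefix of a random word lies in $S$ with probability at least
\[
\left(\frac{|S|-s}{m}\right)^s\ge\left(\rho+\frac\delta2\right)^s\ge\rho^s\left(1+\frac\delta2\right)^s.
\]
By \eqref{eq:N}, the probability that $S\notin\W_t$ is at most $\exp\big(-(1+\delta/2)^s\big)$. This is less than $4^{-m}$, because $(1+\delta/2)^s$ grows faster than every power of $k$.

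Suppose next that $|S|<(\rho-\delta)m$. In particular, $\rho>\delta$. Call a word \emph{close} if at most one element of its $s$-prefix lies outside $S$. A random word is close with some probability $q$ satisfying
\[
q\le s\left(\frac{|S|}m\right)^{s-1}\le s\rho^{s-1}(1-\delta)^{s-1}.
\]
By \eqref{eq:N},
\[
Nq\le2s\rho^{-2}(1-\delta)^{s-1}\le2s\delta^{-2}(1-\delta)^{s-1}\le\frac1{32}.
\]
If $S$ is a maximal non-member of $\W_t$, then each $x\in[m]\setminus S$ is the only element outside $S$ in the $s$-prefix of some word in the list. Different elements $x$ require different words. So the list contains at least $r$ close words, where $r=m-|S|\ge0.4m$. This has probability at most
\[
\binom Nr q^r\le(Nq)^r\le32^{-0.4m}=4^{-m}.
\]

There are at most $k2^m$ pairs $(t,S)$, and $k2^m4^{-m}<1$. Hence some list has the required property.
\end{proof}

\subsection{The Construction}
Fix a list of words as in Lemma~\ref{lem:words}. For $w\le t\le k-w$, let
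\[
J_t=\left\lfloor\frac1m\left(\frac{k-t}{1-\rho_t}-v\right)\right\rfloor.
\]
Since $(k-t)/(1-\rho_t)=k\,y(t/k)$, Lemma~\ref{lem:monotone} shows that $J_t$ is non-increasing in $t$. Since $k-t\ge2v$ and $\rho_t<0.6$, we have $m\le J_tm\le2.5k$. Put $J=J_w$ and
\[
X=[K]\times[J]\times[m].
\]
We have $Jm\ge k-w-v-m\ge k/2$, and so $k\le|X|<k^2$.

We view $X$ as an array of blocks with $K$ rows and $J$ columns, each block being a copy of $[m]$. For $S\subseteq X$, let $S_{ij}=\{x\in[m]:(i,j,x)\in S\}$. Define $\U_t=2^X$ for $0\le t<w$, define $\U_t=\emptyset$ for $k-w<t\le k$, and for the remaining values of $t$ define
\[
\U_t=\{S\subseteq X:\ \text{for every $i\in[K]$ there is $j\le J_t$ with $S_{ij}\in\W_t$}\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
Each $\U_t$ is an up-set. The sequence is nested, because both $\W_t$ and $J_t$ are non-increasing in $t$. If $t<w$, the only extreme set of $\U_t$ is the minimal member $\emptyset$, which satisfies (L1). If $t>k-w$, the only extreme set is the maximal non-member $X$, which satisfies (L2).

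Now fix $t$ with $w\le t\le k-w$, and write $\rho=\rho_t$. The implied constants below do not depend on $t$.

\smallskip
\emph{Minimal members.} A minimal member of $\U_t$ consists, in each row, of the $s_t$-prefix of one word placed in one block. Its size is $Ks_t$, which lies between $t-K$ and $t$. Since $K\le w$, condition (L1) holds. The number of minimal members is at most
\begin{equation}\label{eq:min}
(JN)^K\le(2J)^K2^{\beta k}=2^{\beta k+O(\sqrt k\log k)}.
\end{equation}

\smallskip
\emph{Maximal non-members.} Let $B$ be a maximal non-member of $\U_t$. There is a row $i$ such that $B_{ij}\notin\W_t$ for all $j\le J_t$. By maximality, each of these sets $B_{ij}$ is a maximal non-member of $\W_t$, and $B$ contains every other block of $X$ entirely. By Lemma~\ref{lem:words},
\[
J_tm(1-\rho-\delta)\le|X\setminus B|\le J_tm(1-\rho+\delta).
\]
Since $\delta J_tm=O(k^{0.9})$ and $J_tm=(k-t)/(1-\rho)-v+O(k^{0.9})$, this gives
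\[
|X\setminus B|=k-t-(1-\rho)v+O(k^{0.9}).
\]
Here $0.4<1-\rho<1$ and $v=k^{0.95}$. So $k-t-w\le|X\setminus B|\le k-t$, and (L2) holds.

It remains to count the sets $B$. We use the standard estimates $\binom mr\le2^{mH(r/m)}$ and $|H(a)-H(b)|\le H(|a-b|)$. Together with Lemma~\ref{lem:words}, they show that $\W_t$ has at most $(m+1)2^{m(H(\rho)+H(\delta))}$ maximal non-members. The set $B$ is determined by $i$ and by $J_t$ of these. Since $J_t=O(k^{0.1})$ and $H(\delta)=O(\delta\log k)$, the logarithm of the number of choices for $B$ is at most
\[
J_tmH(\rho)+O(k^{0.9}\log k)\le(k-t)\frac{H(\rho)}{1-\rho}+O(k^{0.9}\log k).
\]
By the definition of $\rho$, we have $t=\beta k/\log(1/\rho)$. Lemma~\ref{lem:cost} therefore gives
\[
k-t=\beta k\left(\frac1\beta-\frac1{\log(1/\rho)}\right)\le\beta k\,\frac{1-\rho}{H(\rho)}.
\]
Thus the number of maximal non-members of $\U_t$ is at most
\begin{equation}\label{eq:max}
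2^{\beta k+O(k^{0.9}\log k)}.
\end{equation}

We have shown that $\U_0,\dots,\U_k$ is a $(k,w)$-ladder. Summing \eqref{eq:min} and \eqref{eq:max} over $t$ gives the stated bound on its size.
\end{proof}

\section{Future Work}

Little is lost in Lemma~\ref{lem:cost}. At $\rho=0.345$ its left side is about $1.356$, so a better choice of $\beta$ in this construction cannot bring the exponent below $0.737$.

The bottleneck is near $t=k/2$. There a ladder needs an up-set with few extreme sets, in which the minimal members and the complements of the maximal non-members all have size about $k/2$. The smallest such up-sets that we know come from the iterated Fano plane of Erd\H{o}s and Lov\'asz \cite{EL}. When $r$ is a power of $3$, it has $7^{(r-1)/2}$ minimal members, all of size $r$, and its maximal non-members are their complements. With $r=k/2$, this corresponds to the exponent $\frac14\log7\approx0.702$. We have not been able to extend this up-set to a ladder of comparable size.

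\begin{problem}
Is $\sat(n,\PP_{k+1})\le7^{k/4+o(k)}$ when $n$ is large in terms of $k$?
\end{problem}

The next question isolates what a ladder of size $2^{k/2+o(k)}$ would require of its middle up-set.

\begin{problem}
Is there an up-set on some set $X$ with only $2^{r+o(r)}$ extreme sets, such that every minimal member $A$ has $|A|\ge r$ and every maximal non-member $B$ has $|X\setminus B|\ge r$?
\end{problem}

Finally, our construction is specific to chains. It is natural to ask whether the general bound $2^{|\PP|-2}$ of \cite{KLMPP} can be improved in the same way.

\begin{problem}
Is $\sat(n,\PP)\le2^{0.739|\PP|+o(|\PP|)}$ for every poset $\PP$, when $n$ is large in terms of $|\PP|$?
\end{problem}

\end{document}
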